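\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The BCS Energy Gap at High Density:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Henheik and Lauritsen (J.~Stat.~Phys.~189, 2022)
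for the BCS energy gap $\Xi$ at high density. The original proof relies on a lower bound for the
interaction on the Fermi surface. We show by an example that this bound, and the formula itself, fail
for some of the potentials for which they were stated. Our proof covers every potential for which the
bound holds, and further ones. It also gives the universal limit of $\Xi/T_c$ for all the potentials
originally considered.
\end{abstract}

\section{Introduction and Main Results}

In the Bardeen--Cooper--Schrieffer (BCS) theory of superconductivity \cite{bcs}, fermions with chemical
potential $\mu>0$ and interaction $V$ are described at zero temperature by a solution $\Delta$ of the gap
equation
\begin{equation}\label{eq:gap}
\Delta(p)=-\frac1{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-q)\frac{\Delta(q)}{E_{\Delta,\mu}(q)}\ud q\,,
\qquad E_{\Delta,\mu}(p)=\sqrt{(p^2-\mu)^2+|\Delta(p)|^2}\,,
\end{equation}
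where $\hat V(p)=(2\pi)^{-3/2}\int V(x)\E^{-\I p\cdot x}\ud x$. Our subject is the energy gap
\[
\Xi=\inf_p E_{\Delta,\mu}(p)
\]
in the high--density limit $\mu\to\infty$.

Hainzl and Seiringer \cite{hs} determined the asymptotics of $\Xi$ and of the critical temperature $T_c$ at
weak coupling. They found that $\Xi/T_c$ tends to $\pi\E^{-\gamma}$, with $\gamma$ Euler's constant. The
same ratio appears at low density \cite{hslow,lauritsen}. The weak--coupling result has since been
extended to lower dimensions \cite{hlr} and to positive temperature \cite{lt,hluniv}.

At high density, $T_c$ was studied by Henheik \cite{henheik} and $\Xi$ by Henheik and Lauritsen \cite{hl},
whose proof is the only one we know in this limit. It combines a priori estimates on the BCS minimizer, a
decomposition of a Birman--Schwinger operator, bounds on Bessel functions that are uniform in the angular
momentum, perturbation theory, and three lemmas from \cite{henheik}.

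We use none of these. We cut out a shell of relative width $\mu^{-5/2}$ around the Fermi sphere. On the
shell $\Delta$ is almost constant, and off the shell the gap equation is solved by a geometric series with
non--negative terms. The same cut, together with the Schur test, identifies the effective scattering length
with the first two terms of this series, up to an explicit logarithm. The formula for $\Xi$ follows once
the remaining terms are negligible.

They are not always negligible, and \emph{the main theorem of \cite{hl} is false in the generality stated
there} (Proposition~\ref{prop:counter}). The cause is a lower bound that \cite{hl} takes from
\cite{henheik} and that can fail for lacunary potentials. Theorem~\ref{thm:main} therefore has a hypothesis
that is not in the statement of \cite{hl}. This hypothesis is weaker than the lower bound in question, and
it is automatic for the usual potentials. The universality of $\Xi/T_c$ needs no such hypothesis
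(Theorem~\ref{thm:univ}).

Absorbing the states away from the Fermi surface into an effective coupling is an old idea in physics
\cite{bts,ma}. Langmann, Triola and Balatsky \cite{ltb}, and Langmann and Triola \cite{lt}, work directly
with the $s$--wave kernel and iterate the gap equation to all orders, as we do. What we add is a way to
control this expansion as $\mu\to\infty$ for singular potentials, the treatment of the scattering length,
and the counterexample. The proofs are in Section~\ref{sec:proofs}. Statements of \cite{hl} are numbered as
in its arXiv version.

\subsection{Preliminaries}

For $V_\pm=\max\{\pm V,0\}$ put
\[
s_\pm^*=\sup\{s\ge0:|\cdot|^{-s}V_\pm\in L^1(\R^3)\}\,,\qquad s^*=\min\{s_+^*,s_-^*\}\,.
\]
Throughout the paper we assume that
\begin{equation}\label{eq:standing}
V\in L^1(\R^3)\cap L^{3/2}(\R^3)\text{ is real and radial},\qquad \hat V\le0\,,\qquad \hat V(0)<0\,,\qquad s^*>1\,.
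\end{equation}

From the literature we need only the facts that make $\Xi$ and $T_c$ well defined. By \cite{hhss} and
\cite[Lemma~2]{hs}, the functional
\[
\mathcal F(\alpha)=\frac12\int_{\R^3}|p^2-\mu|\Big(1-\sqrt{1-4|\hat\alpha(p)|^2}\Big)\ud p+\int_{\R^3}V|\alpha|^2\ud x
\]
has a minimizer among all $\alpha\in H^1(\R^3)$ with $|\hat\alpha|\le1/2$. It is unique up to a phase, hence
radial, and can be chosen with $\hat\alpha>0$. The function $\Delta=-2\widehat{V\alpha}$ satisfies
$\Delta/E_{\Delta,\mu}=2\hat\alpha$ and solves \eqref{eq:gap}. This is the solution that defines $\Xi$. It is
radial, continuous and strictly positive, so $\Xi>0$.

The critical temperature, which enters only Theorem~\ref{thm:univ}, is
\[
T_c=\inf\{T>0:K_{T,\mu}+V\ge0\}\,,\qquad K_{T,\mu}(p)=\frac{p^2-\mu}{\tanh((p^2-\mu)/2T)}\,.
\]
It is positive, and $0$ is the lowest eigenvalue of $K_{T_c,\mu}+V$, see \cite{fhns,hs}.

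Following \cite{hs,hl}, define operators $\mathcal V_\mu$ and $\mathcal W_\mu$ on $L^2(\Sph^2)$ by
\begin{align}
(\mathcal V_\mu u)(\omega)&=\frac1{(2\pi)^{3/2}}\int_{\Sph^2}\hat V(\sqrt\mu(\omega-\omega'))u(\omega')\ud\omega'\,,\nonumber\\
\langle u|\mathcal W_\mu|u\rangle&=\sqrt\mu\int_0^\infty\Big(\frac{p^2}{|p^2-1|}\big(h_u(p)-h_u(1)\big)+h_u(1)\Big)\ud p\,,\label{eq:W}
\end{align}
where
\[
h_u(p)=\int_{\Sph^2}\Big|\frac1{(2\pi)^{3/2}}\int_{\Sph^2}\hat V(\sqrt\mu(p\omega-\omega'))u(\omega')\ud\omega'\Big|^2\ud\omega\,.
\]
The strength of the interaction on the Fermi sphere and the effective scattering length are
\[
e_\mu=\inf\spec\mathcal V_\mu\,,\qquad b_\mu=\frac\pi2\inf\spec(\mathcal V_\mu-\mathcal W_\mu)\,.
\]

\subsection{Results}

For comparison we recall the class of potentials considered in \cite{hl}.

\begin{defi}[{\cite[Definition~1]{hl}}]\label{def:adm}
A potential satisfying \eqref{eq:standing} is \emph{admissible} if the following hold.
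\begin{enumerate}[(a)]
\item For some $a>0$ and both signs, the number
$\sup\{r\ge0:\lim_{\eps\to0}\eps^{-r}\int_{B_\eps}V_\pm=0\}$ does not change when $V_\pm$ is replaced by the
symmetric decreasing rearrangement of $V_\pm|_{B_a}$.
\item If $|\cdot|^{-2}V\notin L^1(\R^3)$, then $s^*=s_-^*<s_+^*$.
\item $|\cdot|V\in L^2(\R^3)$ and $s^*>7/5$.
\end{enumerate}
\end{defi}

Our main result does not require (a), (b) or (c).

\begin{thm}\label{thm:main}
Let $V$ satisfy \eqref{eq:standing} and at least one of the conditions
\begin{enumerate}[\rm(A)]
\item $\liminf_{\mu\to\infty}\mu^{\sigma}|e_\mu|>0$ for some $\sigma<(3s^*-1)/4$,
\item $3/\min\{s_+^*,2\}+2/s^*<3$.
\end{enumerate}
Then $\Xi>0$ and
\begin{equation}\label{eq:main}
\lim_{\mu\to\infty}\Big(\log\frac\mu\Xi+\frac\pi{2\sqrt\mu\,b_\mu}\Big)=2-\log8\,.
\end{equation}
\end{thm}

Equivalently, $\Xi=(8\E^{-2}+o(1))\,\mu\exp(\pi/(2\sqrt\mu\,b_\mu))$.

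\begin{rmk}\label{rmk:compare}
Theorem~3 of \cite{hl} asserts \eqref{eq:main} for all admissible potentials. Its proof uses the bound
\begin{equation}\label{eq:claimed}
\liminf_{\mu\to\infty}\mu^{\min\{s^*+\delta,2\}/2}|e_\mu|>0\qquad\text{for all }\delta>0\,,
\end{equation}
which is stated for all admissible potentials in \cite[Lemma~12]{hl}, on the basis of
\cite[Lemma~13]{henheik}. Theorem~\ref{thm:main} applies in each of the following cases.
\begin{enumerate}[(i)]
\item $V$ satisfies \eqref{eq:claimed}. Then (A) holds, because $s^*/2<(3s^*-1)/4$. So we cover
\emph{every potential to which the proof in \cite{hl} applies}.
\item $s^*>5/3$. Then (A) holds with $\sigma=1$, because $|e_\mu|\ge c/\mu$ always (see \eqref{eq:sizes} and
Lemma~\ref{lem:key}). This includes the Gaussian, Lorentzian and Yukawa potentials.
\item $V$ is admissible and $s_+^*\ge21/11$, for instance because $V$ is bounded above near the origin. Then
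(B) holds.
\end{enumerate}
\end{rmk}

The hypothesis ``(A) or (B)'' cannot be replaced by admissibility.

\begin{prop}\label{prop:counter}
Let $z_n=2^{12^n}$. The potential
\begin{equation}\label{eq:example}
V(x)=-\E^{-\pi x^2}+\sum_{n\ge1}\Big(z_n^{30}\,\E^{-\pi z_n^{40}x^2}-z_n^{33}\,\E^{-\pi z_n^{42}x^2}\Big)
\end{equation}
is admissible. It violates \eqref{eq:claimed}, and the expression under the limit in \eqref{eq:main} tends
to $-\infty$ along $\mu=z_n^{34}$.
\end{prop}

For such potentials the asymptotics of $\Xi$ are given by \eqref{eq:keyXi} below, which holds under
\eqref{eq:standing} alone. The universality asserted in \cite[Corollary~5]{hl} is true in full.

\begin{thm}\label{thm:univ}
For every $V$ satisfying \eqref{eq:standing}, and in particular for every admissible $V$,
\[
\lim_{\mu\to\infty}\frac\Xi{T_c}=\frac\pi{\E^\gamma}\,.
\]
\end{thm}

\section{Proofs}\label{sec:proofs}

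Write $k=\sqrt\mu$, always assumed large, and fix $s$ with $1<s<\min\{s^*,2\}$. Positive constants $c,C$
depend only on $V$ and on fixed exponents. From now on $p,q\ge0$ are radial momenta in units of $k$.

On radial functions the interaction acts through the symmetric kernel
\begin{equation}\label{eq:J}
J(p,q)=-\frac{kpq}{(2\pi)^{3/2}}\int_{\Sph^2}\hat V(kp\omega'-kq\omega)\ud\omega
=-\frac1{2\pi^2k}\int_{\R^3}V(x)\frac{\sin(kp|x|)\sin(kq|x|)}{|x|^2}\ud x\,,
\end{equation}
where $\omega'\in\Sph^2$ is arbitrary. We compare it with the function $d$, positive on $(0,\infty)$, given by
\[
d(p)^2=\frac1{2\pi^2k}\int_{\R^3}|V(x)|\frac{\sin^2(kp|x|)}{|x|^2}\ud x\,.
\]
The following elementary bounds are checked in Section~\ref{sec:aux}.

\begin{lem}\label{lem:kernel}
For all $p,q,q'\ge0$,
\begin{gather}
0\le J(p,q)\le d(p)d(q)\,,\qquad |J(p,q)-J(p,q')|\le C\sqrt k\,d(p)\,|q-q'|\,,\label{eq:CS}\\
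d(p)^2\le Ck^{1-s}p^{2-s}\,,\qquad J(p,p)=\frac1{\sqrt{2\pi}\,k}\int_0^{2kp}\xi\,|\hat V(\xi)|\ud\xi\,.\label{eq:diag}
\end{gather}
\end{lem}

Define the shell $S$, the weight $G$ off the shell, and the constant $L$ by
\[
\rho=k^{-5}\,,\qquad S=[1-\rho,1+\rho]\,,\qquad G(p)=\frac{\mathbf 1_{p\notin S}}{|p^2-1|}\,,\qquad L=\log\frac2\rho-2\,.
\]
Put $\varphi(p)=J(p,1)$, $\lambda=J(1,1)$ and $\tau=\int_0^\infty G(p)d(p)^2\ud p$. Since $\hat V$ is
continuous and $\hat V(0)\ne0$, Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:sizes}
c/k\le\lambda\le d(1)^2\le Ck^{1-s}\,,\qquad \tau\le Ck^{1-s}\log k\,.
\end{equation}
In particular we may assume $d(1)\le1$, $\tau\le1/2$ and $L\lambda\le1/2$.

We measure functions on $(0,\infty)$ in the norm $\norm f=\sup_{p>0}|f(p)|/d(p)$. By \eqref{eq:CS}, we have
$\norm\varphi\le d(1)$, and the operator
\[
(Af)(p)=\int_0^\infty J(p,q)G(q)f(q)\ud q
\]
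has norm at most $\tau$. Hence the terms $t_n=(A^{n-1}\varphi)(1)$ of the Born series satisfy
\begin{equation}\label{eq:tn}
0\le t_n\le d(1)^2\tau^{n-1}\,.
\end{equation}
We write
\[
t=\sum_{n\ge1}t_n\,,\qquad X=t_1+t_2=\lambda+\int_0^\infty G(p)\varphi(p)^2\ud p\,.
\]
The next lemma expresses $\Xi$ and $T_c$ through the whole series, and $b_\mu$ through its first two terms.

\begin{lem}\label{lem:key}
Assume \eqref{eq:standing}. Then $\lambda=k|e_\mu|$ and, as $\mu\to\infty$,
\begin{align}
\log\frac{4\rho\mu}{\Xi}&=\frac1t+o(1)\,,\label{eq:keyXi}\\
\log\frac{4\rho\mu\,\E^\gamma}{\pi T_c}&=\frac1t+o(1)\,,\label{eq:keyT}\\
-\frac{2k}\pi\,b_\mu&=X-L\lambda^2+O(k^{-3})\,.\label{eq:keyb}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:univ}]
Subtracting \eqref{eq:keyT} from \eqref{eq:keyXi} proves Theorem~\ref{thm:univ}.

Since $X\ge\lambda\ge c/k$ and $L^2\lambda\to0$, Equation \eqref{eq:keyb} gives
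\[
-\frac\pi{2kb_\mu}=\frac1{X-L\lambda^2}+o(1)=\frac1X+\frac{L\lambda^2}{X^2}+o(1)\,.
\]
We combine this with \eqref{eq:keyXi} and $-\log(4\rho)=L+2-\log8$. The result, still under
\eqref{eq:standing} alone, is
\begin{equation}\label{eq:master}
\log\frac\mu\Xi+\frac\pi{2kb_\mu}=2-\log8-\Big(\frac1X-\frac1t\Big)+L\Big(1-\frac{\lambda^2}{X^2}\Big)+o(1)\,.
\end{equation}
Let $\eta=d(1)\tau/\lambda$. By \eqref{eq:tn},
\[
0\le\frac1X-\frac1t\le\frac{t-X}{\lambda^2}\le2\eta^2\,,\qquad
0\le L\Big(1-\frac{\lambda^2}{X^2}\Big)\le\frac{2Lt_2}\lambda\le2Ld(1)\eta\,.
\]
As $Ld(1)\to0$, it remains to show that $\eta\to0$.

Assume (A). By \eqref{eq:sizes} we may take $\sigma\le1$, so $s$ can be chosen with $\sigma<(3s-1)/4$. Then
$\lambda\ge ck^{1-2\sigma}$, and \eqref{eq:sizes} gives $\eta\le Ck^{2\sigma-(3s-1)/2}\log k\to0$. Case (B) is
Lemma~\ref{lem:B} below.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

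Both \eqref{eq:keyXi} and \eqref{eq:keyT} come from one statement about a linear equation. Its constants
do not depend on $E$ or $g$.

\begin{prop}\label{prop:shell}
Let $E$ be a positive function with $E(p)\ge|p^2-1|$, and let $g\ge0$, $g\not\equiv0$, satisfy
\begin{equation}\label{eq:linear}
g(p)=\int_0^\infty J(p,q)\frac{g(q)}{E(q)}\ud q\,,\qquad \int_0^\infty d(q)\frac{g(q)}{E(q)}\ud q<\infty\,.
\end{equation}
Put $m=\int_SE(q)^{-1}\ud q$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $g$ is Lipschitz with constant $Ck^{3/2}g(1)$, and $ck^{s-1}\le m\le Ck$.
\item If also $E(p)\le(1+\rho)|p^2-1|$ for $p\notin S$, then $m=1/t+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a=\int_Sg/E$, and let $A_E$ be defined like $A$, with $\mathbf 1_{q\notin S}/E(q)$ in place of $G(q)$.
Splitting the integral in \eqref{eq:linear} gives
\begin{equation}\label{eq:split}
g=a\varphi+r+A_Eg\,,\qquad r(p)=\int_S\big(J(p,q)-J(p,1)\big)\frac{g(q)}{E(q)}\ud q\,.
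\end{equation}
By \eqref{eq:CS} we have $\norm g<\infty$, $\norm{A_E}\le\tau\le1/2$ and $\norm r\le Ck^{-9/2}a$. Since
$d(1)\ge ck^{-1/2}$, it follows that $\norm g\le3d(1)a$. In particular $a>0$. Evaluating \eqref{eq:split} at
$p=1$ and using $A_Eg\ge0$, we obtain
\begin{equation}\label{eq:ratio}
c/k\le\lambda-Ck^{-9/2}\le\frac{g(1)}a\le3d(1)^2\le Ck^{1-s}\,.
\end{equation}
Therefore
\[
\int_0^\infty d(q)\frac{g(q)}{E(q)}\ud q\le a\sup_Sd+\tau\norm g\le Ca\le Ckg(1)\,,
\]
and the Lipschitz bound follows from \eqref{eq:linear} and \eqref{eq:CS}. It shows that
$g=(1+O(k^{-7/2}))g(1)$ on $S$, so that $m=(1+O(k^{-7/2}))\,a/g(1)$. With \eqref{eq:ratio} this proves (i),
and also $m=a/g(1)+o(1)$.

In case (ii) we have $\norm{A-A_E}\le\rho\tau$, so \eqref{eq:split} gives
$\norm{(1-A)g-a\varphi}\le Ck^{-9/2}a$. Applying $(1-A)^{-1}=\sum_{n\ge0}A^n$ and evaluating at $p=1$, we get
$g(1)/a=t+O(k^{-9/2})$. As $t\ge c/k$, this yields $a/g(1)=1/t+o(1)$.
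\end{proof}

\begin{proof}[Proof of \eqref{eq:keyXi}]
Put
\[
\delta(p)=\Delta(kp)/\mu\,,\qquad E(p)=\sqrt{(p^2-1)^2+\delta(p)^2}\,,\qquad g(p)=p\,\delta(p)\,.
\]
Integrating out the angles turns \eqref{eq:gap} into the equation in \eqref{eq:linear}. The integrability
condition follows from the Cauchy--Schwarz inequality, because $g(p)/E(p)=2p\hat\alpha(kp)$ with
$\alpha\in H^1(\R^3)$, and $\int_0^\infty d(p)^2(1+p^2)^{-1}\ud p<\infty$ by \eqref{eq:diag}.

Since $g(0)=0$, Proposition~\ref{prop:shell}(i) shows that $\sup\delta\le Ck^{3/2}\delta(1)$ and that
$\delta=(1+O(k^{-3}))\delta(1)$ on $S$. Also $|p^2-1|=2|p-1|(1+O(\rho))$ on $S$. Hence
\[
m=(1+O(k^{-3}))\int_{-\rho}^\rho\frac{\ud y}{\sqrt{4y^2+\delta(1)^2}}=(1+O(k^{-3}))\arsinh\frac{2\rho}{\delta(1)}\,.
\]
The bounds $ck^{s-1}\le m\le Ck$ now give $\delta(1)\le\exp(-ck^{s-1})$ and
$m=\log(4\rho/\delta(1))+o(1)$.

In particular $\sup\delta\le\rho^2$. Off $S$ we have $|p^2-1|\ge\rho$, so
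Proposition~\ref{prop:shell}(ii) applies and $m=1/t+o(1)$. Finally, $E\ge\rho>E(1)$ off $S$, so
$\Xi/\mu=\inf_SE=(1+o(1))\delta(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:keyT}]
Let $\alpha\in H^1(\R^3)$ be a ground state of $K_{T_c,\mu}+V$. As $\hat V\le0$, we may replace $\hat\alpha$
by $|\hat\alpha|$, and then by its spherical average. With $\vartheta=T_c/\mu$, the functions
\[
E(p)=\frac{p^2-1}{\tanh((p^2-1)/2\vartheta)}\,,\qquad g(p)=pE(p)\hat\alpha(kp)
\]
then satisfy \eqref{eq:linear}, as before. Changing $y$ by a factor $1+O(\rho)$ changes $\tanh(y)/y$ by such
a factor, so
\[
m=(1+O(\rho))\int_0^{\rho/\vartheta}\frac{\tanh y}y\ud y\,.
\]
We use the classical formula $\int_0^Yy^{-1}\tanh y\ud y=\log(4\E^\gamma Y/\pi)+o(1)$ as $Y\to\infty$ (see
the proof of \cite[Lemma~1]{hs}). The bounds on $m$ give $\vartheta\le\exp(-ck^{s-1})$ and
$m=\log(4\rho\E^\gamma/\pi\vartheta)+o(1)$. Since $E(p)\le|p^2-1|+2\vartheta$,
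Proposition~\ref{prop:shell}(ii) applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:keyb} and of $\lambda=k|e_\mu|$]
Let $U_p$ be the operator on $L^2(\Sph^2)$ with kernel $-(2\pi)^{-3/2}kp\,\hat V(kp\omega-k\omega')$. This
kernel is symmetric and non--negative, and each row integrates to $\varphi(p)$. By the Schur test, $U_p$ has
norm $\varphi(p)$, and the constant function is an eigenfunction with this eigenvalue. Note that
$k^2p^2h_u(p)=\norm{U_pu}_2^2$ and $U_1=-k\mathcal V_\mu$. In particular $\lambda=-ke_\mu$.

Let $\norm u_2=1$. We first bound $h_u'$, as in \cite{hs}. The function
$F(x)=(2\pi)^{-3/2}V(x)\int_{\Sph^2}\E^{\I k\omega\cdot x}u(\omega)\ud\omega$ has $\norm F_1\le C$, and
\[
h_u(p)=\int_{\Sph^2}|\hat F(kp\omega)|^2\ud\omega=\frac1{2\pi^2}\iint\overline{F(x)}F(y)\frac{\sin(kp|x-y|)}{kp|x-y|}\ud x\ud y\,.
\]
Thus $h_u(p)\le C$ and $|h_u'(p)|\le C/p$. So the shell $S$ contributes $O(k^2\rho)=O(k^{-3})$ to
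$k\langle u|\mathcal W_\mu|u\rangle$ in \eqref{eq:W}. Off the shell we use
\[
\int_{(0,\infty)\setminus S}\Big(\frac{p^2}{|p^2-1|}-1\Big)\ud p=\frac12\log\frac{4-\rho^2}{\rho^2}-2(1-\rho)=L+O(\rho)\,.
\]
Altogether, uniformly in $u$,
\[
-k\langle u|\mathcal V_\mu-\mathcal W_\mu|u\rangle=\langle u|U_1-LU_1^2|u\rangle+\int_0^\infty G(p)\norm{U_pu}_2^2\ud p+O(k^{-3})\,.
\]
Since $L\lambda\le1/2$, the function $y\mapsto y-Ly^2$ is increasing on
$[-\lambda,\lambda]\supset\spec U_1$. The constant function therefore maximizes both terms on the right,
and their values there are $\lambda-L\lambda^2$ and $t_2$.
\end{proof}

\subsection{Proofs of Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
The first expression in \eqref{eq:J} shows that $J\ge0$. For $p=q$, the substitution
$\xi=kp|\omega'-\omega|$ turns it into the formula for $J(p,p)$. Next let
$\psi_p(x)=(2\pi^2k)^{-1/2}\sin(kp|x|)/|x|$. Then $J(p,q)=-\int V\psi_p\psi_q$ and $d(p)^2=\int|V|\psi_p^2$.
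So \eqref{eq:CS} follows from the Cauchy--Schwarz inequality and $|\psi_q-\psi_{q'}|\le\sqrt k\,|q-q'|$. The
bound on $d$ follows from $\sin^2y\le|y|^{2-s}$ and $|\cdot|^{-s}V\in L^1(\R^3)$.
\end{proof}

The last lemma is not needed for potentials that satisfy \eqref{eq:claimed}.

\begin{lem}\label{lem:B}
Under condition {\rm(B)}, $\eta=d(1)\tau/\lambda\to0$.
\end{lem}

\begin{proof}
Choose $1<s_0<s<\min\{s^*,2\}$ and $1<r<\min\{s_+^*,2\}$ with $r(3-2/s_0)>3$. Let $\eps=\lambda/k$, so that
$\eps\to0$ and $k^{-1}\le C\eps^{1/2}$. We write $|V|=-V+2V_+$ and use that $J(p,p)$ is increasing in $p$.
For $p\le1$ this gives
\[
d(p)^2\le\lambda+Ck^{1-r}\le Ck\eps^{r/2}\,.
\]
Since $|\sin ny|\le n|\sin y|$, we have $d(p)\le n\,d(p/n)$ for $n=\lceil p\rceil$. Hence
$d(p)^2\le Ck\eps^{r/2}(1+p)^2$ for all $p$. The geometric mean of this bound and the one in
\eqref{eq:diag}, with weights $1-1/s_0$ and $1/s_0$, is
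\[
d(p)^2\le Ck^{1-s/s_0}\,\eps^{\frac r2(1-1/s_0)}(1+p)^{2-s/s_0}\,.
\]
As $s/s_0>1$, integration against $G$ gives $\tau\le C\eps^{\frac r2(1-1/s_0)}$. Therefore
\[
\eta^2\le Ck^{-1}\eps^{\frac r2(3-2/s_0)-2}\le C\eps^{\frac r2(3-2/s_0)-\frac32}\to0\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}

The two Gaussians in the $n$th summand of \eqref{eq:example} both have integral $z_n^{-30}$. They nearly
cancel in $t_1$ for $k=z_n^{17}$, but they make $t_3$ much larger than $X^2$. We use $z_{n+1}=z_n^{12}$
throughout.

\medskip\noindent\emph{Admissibility.} The series converges in $L^1(\R^3)$, and $v=-(2\pi)^{3/2}\hat V$ is
given by
\begin{equation}\label{eq:v}
v(\xi)=\E^{-\xi^2/4\pi}+\sum_{j\ge1}z_j^{-30}\Big(\E^{-\xi^2/(4\pi z_j^{42})}-\E^{-\xi^2/(4\pi z_j^{40})}\Big)\,.
\end{equation}
All summands are non--negative, and $v(0)=1$.

Put $\sigma_+=3/2$, $\sigma_-=10/7$, $R_{n,+}=z_n^{20}$ and $R_{n,-}=z_n^{21}$. The Gaussians in the $n$th
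summand of \eqref{eq:example} are $\pm R_{n,\pm}^{3-\sigma_\pm}\exp(-\pi R_{n,\pm}^2x^2)$. Summing over these
lacunary scales, we find that $V$ has Gaussian decay at infinity and that
\begin{equation}\label{eq:upper}
V_\pm(x)\le C|x|^{\sigma_\pm-3}\,.
\end{equation}
Conversely, for large $n$,
\begin{equation}\label{eq:lower}
V_\pm(x)\ge cR_{n,\pm}^{3-\sigma_\pm}\qquad\text{if }1\le R_{n,\pm}|x|\le2\,.
\end{equation}
Indeed, on this annulus the wider Gaussians have total height $o(R_{n,\pm}^{3-\sigma_\pm})$, and the
narrower ones contribute at most $2\sum_{j\ge n}z_j^{33}\E^{-\pi z_j^2}=o(1)$.

By \eqref{eq:upper} and \eqref{eq:lower}, $s_\pm^*=\sigma_\pm$. Thus $7/5<s^*=s_-^*<s_+^*$. The bound
$|V(x)|\le C|x|^{-11/7}$ near the origin gives $V\in L^{3/2}(\R^3)$ and $|\cdot|V\in L^2(\R^3)$. Finally, with
$*$ denoting the rearrangement, \eqref{eq:upper} gives
\[
\int_{B_\eps}V_\pm\le\int_{B_\eps}(V_\pm|_{B_1})^*\le C\eps^{\sigma_\pm}\qquad(\eps\le1)\,,
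\]
and by \eqref{eq:lower} the left side is at least $c\eps^{\sigma_\pm}$ for $\eps=2/R_{n,\pm}$. So both numbers
in Definition~\ref{def:adm}(a) equal $\sigma_\pm$, and $V$ is admissible.

\medskip\noindent\emph{The first two terms.} Let $z=z_n$ and $k=z^{17}$. Note that
$1+\sum_{j<n}z_j^{12}\le Cz$. We compute $\lambda$ from \eqref{eq:diag}. For $j<n$ we integrate the $j$th
summand of \eqref{eq:v} over all $\xi$, and for $j\ge n$ we bound it by $z_j^{-70}\xi^2$. This gives
\[
\lambda\le Cz/k+Ck^3z^{-70}\le Cz^{-16}\,.
\]
Hence $|e_\mu|\le C\mu^{-33/34}$ along our sequence, which contradicts \eqref{eq:claimed} since $s^*/2=5/7$.

In $d(1)^2$ we bound $\sin^2(k|x|)$ by $k^2x^2$ for the summands with $j\ge n$, and by $1$ for the others.
Thus $d(1)^2\le Ckz^{-30}+Cz/k\le Cz^{-13}$. By \eqref{eq:sizes} with $s=7/5$ we have $\tau\le Cz^{-6}$. So
$t_2\le Cz^{-19}$ and $X\le Cz^{-16}$.

\medskip\noindent\emph{The third term.} Let $I=[z^4,2z^4]$, $p\in I$ and $q\in I\cup\{1\}$. On the hemisphere
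$\omega\cdot\omega'\le0$ we have $z^{21}\le|kp\omega'-kq\omega|\le4z^{21}$, and for such momenta the $n$th
summand of \eqref{eq:v} is at least $cz^{-30}$. By \eqref{eq:J}, $J(p,q)\ge cz^{-13}pq$. Since
$G(p)\ge p^{-2}$ on $I$,
\[
t_3\ge\iint_{I\times I}J(1,p)G(p)J(p,q)G(q)J(q,1)\ud p\ud q\ge cz^{-39}|I|^2=cz^{-31}\,.
\]
Consequently
\[
\frac1X-\frac1t\ge\frac{t_3}{X(X+t_3)}\ge cz\,,
\]
while $L=O(\log z)$. The right side of \eqref{eq:master} therefore tends to $-\infty$. \qed

\begin{thebibliography}{99}

\bibitem{bcs} J.~Bardeen, L.~N.~Cooper, J.~R.~Schrieffer. Theory of Superconductivity.
\textit{Phys. Rev.} 108, 1175--1204, 1957.

\bibitem{bts} N.~N.~Bogoliubov, V.~V.~Tolmachev, D.~V.~Shirkov.
\textit{A New Method in the Theory of Superconductivity}. Consultants Bureau, 1959.

\bibitem{fhns} R.~L.~Frank, C.~Hainzl, S.~Naboko, R.~Seiringer. The Critical Temperature for the BCS
Equation at Weak Coupling. \textit{J. Geom. Anal.} 17, 559--567, 2007.

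\bibitem{hhss} C.~Hainzl, E.~Hamza, R.~Seiringer, J.~P.~Solovej. The BCS Functional for General Pair
Interactions. \textit{Comm. Math. Phys.} 281, 349--367, 2008.

\bibitem{hs} C.~Hainzl, R.~Seiringer. Critical Temperature and Energy Gap for the BCS Equation.
\textit{Phys. Rev. B} 77, 184517, 2008.

\bibitem{hslow} C.~Hainzl, R.~Seiringer. The BCS Critical Temperature for Potentials with Negative
Scattering Length. \textit{Lett. Math. Phys.} 84, 99--107, 2008.

\bibitem{henheik} J.~Henheik. The BCS Critical Temperature at High Density.
\textit{Math. Phys. Anal. Geom.} 25, 3, 2022.

\bibitem{hl} J.~Henheik, A.~B.~Lauritsen. The BCS Energy Gap at High Density.
\textit{J. Stat. Phys.} 189, 5, 2022. arXiv:2106.02028.

\bibitem{hluniv} J.~Henheik, A.~B.~Lauritsen. Universal Behavior of the BCS Energy Gap.
\textit{J. Spectr. Theory} 15, 305--352, 2025.

\bibitem{hlr} J.~Henheik, A.~B.~Lauritsen, B.~Roos. Universality in Low-Dimensional BCS Theory.
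\textit{Rev. Math. Phys.} 36, 2360005, 2024.

\bibitem{lt} E.~Langmann, C.~Triola. Universal and Nonuniversal Features of Bardeen--Cooper--Schrieffer
Theory with Finite-Range Interactions. \textit{Phys. Rev. B} 108, 104503, 2023.

\bibitem{ltb} E.~Langmann, C.~Triola, A.~V.~Balatsky. Ubiquity of Superconducting Domes in the
Bardeen--Cooper--Schrieffer Theory with Finite-Range Potentials. \textit{Phys. Rev. Lett.} 122, 157001, 2019.

\bibitem{lauritsen} A.~B.~Lauritsen. The BCS Energy Gap at Low Density.
\textit{Lett. Math. Phys.} 111, 20, 2021.

\bibitem{ma} P.~Morel, P.~W.~Anderson. Calculation of the Superconducting State Parameters with Retarded
Electron--Phonon Interaction. \textit{Phys. Rev.} 125, 1263--1271, 1962.

\end{thebibliography}
\end{document}
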